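# On the knot Floer homology of tunnel number one knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the L-space knots of tunnel number one. Every tunnel number one knot arises from a planar θ-curve by a sequence of local moves indexed by half-integers. We show that it is an L-space knot exactly when the same sequence can be carried out on a triple of partitions, by an explicit rule that also gives its knot Floer complex. As an application, we extend Vafaee's classification of L-space twisted $(p,kp\pm1)$ torus knots to any number of nested twist regions.

## 1. Introduction

A rational homology sphere $Y$ is an *L-space* if $\widehat{HF}(Y)$ is free of rank $|H_1(Y;\mathbb Z)|$. A knot in $S^3$ is an *L-space knot* if some positive surgery on it is an L-space. Positive torus knots are examples, and so are sufficiently positive cables of L-space knots [He, Ho1].

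Vafaee [V] classified the L-space knots among the twisted torus knots $K(p,kp\pm1;s,r)$ with $r>0$. For other parameters, Motegi [Mo] found further examples, and Adnan–Park [AP] and Bryant [Br] found obstructions. Vafaee's knots are $(1,1)$ knots. Greene, Lewallen and Vafaee [GLV] later characterized all $(1,1)$ L-space knots by their diagrams; see also [N, LN]. That work depends on a genus one doubly-pointed Heegaard diagram. Every nontrivial $(1,1)$ knot has tunnel number one, but a tunnel number one knot need not have such a diagram [MSY].

In this paper we treat all tunnel number one knots. The statement compares an operation on θ-curves with an operation on partitions.

Let $\theta\subset S^3$ be a θ-curve with edges $e_1,e_2,e_3$. Its $\ell$-th *constituent* is the knot that omits $e_\ell$. A ball around $e_\ell$ meets $\theta$ in an H-shaped tree. Choose an equatorial disk $D$ containing this tree, in such a way that the four ends on $\partial D$ belong alternately to the other two edges. A *flop at $e_\ell$* replaces the tree by the other H-shaped tree in $D$ with the same ends.

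Contracting the crossbar of either tree gives two circles crossing at a node in $D$. The old and new $\ell$-th constituents are the two smoothings of this node. Orient the circles so that the new constituent is the oriented smoothing. The two ways to resolve the node into a crossing then have linking numbers $n\pm\frac12$, for some $n\in\mathbb Z+\frac12$. We call $n$ the *index* of the flop. There is exactly one flop $(\ell,n)$ at $e_\ell$ of each index, and its inverse is $(\ell,-n)$.

A word $w=(\ell_1,n_1)\cdots(\ell_N,n_N)$ is *reduced* if no letter is followed by its inverse. Let $\theta(w)$ be the result of applying these flops, from left to right, to a planar θ-curve. Let $K(w)$ be its $\ell_N$-th constituent. Every tunnel number one knot is $K(w)$ for some reduced $w$ (Lemma 2.1).

We identify a partition $\lambda=(\lambda_0\ge\lambda_1\ge\cdots)$ with its set of cells $\{(i,j)\in\mathbb Z_{\ge0}^2:j<\lambda_i\}$. For self-conjugate partitions $\lambda,\mu$ and $n\in\mathbb Z+\frac12$, put
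$$
h(i,j)=\max(\lambda_i,\mu_j)+\max(\lambda_j,\mu_i)-i-j-1,\qquad
Y_n(\lambda,\mu)=\{(i,j):h(i,j)+n>0\}.
$$
The function $h$ is symmetric and strictly decreasing in each variable, so $Y_n(\lambda,\mu)$ is a self-conjugate partition.

Consider a triple of such partitions, with $\ell$-th entry $\nu$ and other entries $\lambda,\mu$. The move $(\ell,n)$ is *allowed* if $\nu=Y_{-n}(\lambda,\mu)$, and it then replaces $\nu$ by $Y_n(\lambda,\mu)$. A word is *admissible* if its moves are allowed in succession, starting from $(\emptyset,\emptyset,\emptyset)$.

**Theorem 1.** *Let $w$ be a nonempty reduced word. Then $K(w)$ is an L-space knot if and only if $w$ is admissible. In that case the knot Floer complex of $K(w)$ is the staircase of the last partition $\lambda$ produced by $w$, and*
$$\Delta_{K(w)}(T)=(1-T)\sum_{i\ge0}T^{\,i-\lambda_i}.$$

The allowed indices at each step form an interval: $n$ must be greater than $h$ at the cells that can be added to $\nu$, and less than $h$ at those that can be removed. Negating all the indices mirrors the knot, so the theorem also covers negative surgeries.

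For example, $(1,\frac32)(2,\frac52)$ produces the triple $((1),(3,1,1),\emptyset)$. It can be followed by $(3,n)$ exactly when $n\ge\frac{11}2$. The choice $n=\frac{17}2$ gives $(12,8,7,5,4,3,3,2,1,1,1,1)$, the partition of the torus knot $T(5,7)$.

Let $K(p,q;r_2,\dots,r_{p-1})$ be the closure of the braid $(\sigma_1\cdots\sigma_{p-1})^q$ followed, for each $s$, by $r_s$ full twists on the last $s$ strands. Theorem 1 yields the following list. The case of a single nonzero $r_s$ is the main theorem of [V]. The remaining value $q=p-1$ is treated in Remark 3.6.

**Theorem 2.** *Let $q=kp\pm1>p\ge2$, and let all $r_s\ge0$. Then $K(p,q;r_2,\dots,r_{p-1})$ is an L-space knot if and only if either $r_2+\dots+r_{p-2}=0$, or this sum is $1$ and its nonzero term is $r_2$ or $r_{p-2}$.*

The proof of Theorem 1 places the θ-curves before and after a flop inside one graph with four edges. The Floer complex of this graph has generators in only two degrees, and linear algebra then controls the flop.

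The description of tunnels by successive moves is due to Cho and McCullough [CM], and the Floer complexes are special cases of those of Alishahi and Eftekhary [AE]. The algebra is modelled on the grade restriction windows for the Atiyah flop [S], which explains the name. For Floer complexes viewed as free resolutions, compare [BLZ].

Section 2 sets up the graphs and their complexes. Section 3 proves both theorems and shows that the rank of $\widehat{HFK}$ never decreases along a reduced word. Section 4 poses some questions.

## 2. Background and preliminary lemmas

We work over a fixed field $\mathbb F$. Admissibility does not depend on $\mathbb F$, so the theorems also hold over $\mathbb Z$.

### 2.1. Tunnels and flops

The unknotted H-shaped trees in a ball with four given ends correspond to slopes on the four-punctured sphere. Two trees lie in a common equatorial disk when their slopes are Farey neighbors.

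Normalize the ball around $e_\ell$ so that its tree has slope $\infty$ and the slopes giving θ-curves are the fractions $a/b$ with $ab$ even. The flops at $e_\ell$ are then the even integers. Consecutive ones differ by a full twist along $e_\ell$, which shifts the index by one. So each index occurs exactly once. Exchanging the two smoothings reverses the orientation of one circle, so the inverse flop has index $-n$.

**Lemma 2.1.** *Each $K(w)$ has tunnel number at most one. Each tunnel number one knot is $K(w)$ for a nonempty reduced word $w$.*

*Proof.* Flops preserve the regular neighborhood of a θ-curve, which gives the first claim.

A knot $K$ together with an unknotting tunnel is a spine of the standard genus two handlebody. Its θ-curve spines correspond to triples of disjoint, nonparallel, nonseparating disks. The graph whose vertices are such triples and pairs, with edges given by inclusion, is a tree [CM, Section 4]. The triples containing a given pair correspond to the slopes $a/b$ with $ab$ even. Continued fractions with even entries connect all these slopes by flops.

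Hence some chain of flops leads from the planar spine to a spine having $K$ as a constituent. A shortest such chain is reduced, and $K$ is the constituent created by its last flop. ∎

### 2.2. Floer complexes of graphs and L-space knots

A *$\theta_k$-graph* $\Gamma\subset S^3$ has two vertices $v,v'$ and $k\ge2$ edges joining them. It is represented by a Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ of $S^3$, with $g(\Sigma)$ curves of each kind, and basepoints $z_1,\dots,z_k$. To recover the graph, cone the basepoints to $v$ in the complement of the $\alpha$-disks, and to $v'$ in the complement of the $\beta$-disks.

Let $C(\Gamma)$ be the free module over $S=\mathbb F[U_1,\dots,U_k]$ generated by $\mathbb T_\alpha\cap\mathbb T_\beta$, with
$$\partial x=\sum_y\ \sum_{\phi\in\pi_2(x,y),\ \operatorname{ind}\phi=1}\#\widehat{\mathcal M}(\phi)\prod_iU_i^{n_{z_i}(\phi)}\,y .$$
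Each basepoint gives a Maslov grading $\operatorname{gr}_i$, normalized so that $\widehat{HF}(S^3)$ lies in grading zero.

The graded homotopy type of $C(\Gamma)$ is an invariant of $\Gamma$. This is the invariance theorem of [AE], applied to the exterior of $\Gamma$ with one meridional suture on each edge; see also [Ba]. For $k=2$ we get the knot Floer complex of [OS1]. Setting $U_i=1$ gives the complex of $\Gamma$ with its $i$-th edge deleted.

All the gradings of a generator $x$ have the same parity $|x|\in\{0,1\}$. Define its *weights* by
$$\operatorname{wt}_i(x)=\tfrac12\bigl(|x|-\operatorname{gr}_i(x)\bigr),$$
and let $U_i$ raise $\operatorname{wt}_i$ by one. Then $\partial$ preserves the weights of odd elements and raises all the weights of even elements by one. In particular, its matrix becomes constant after rescaling rows and columns by monomials. So setting variables equal to $1$ does not change its rank.

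Cancelling the constant entries of $\partial$ gives a *minimal model*, unique up to isomorphism. Let $\operatorname{rk}\Gamma$ be the number of its generators. Let $\delta(\Gamma)$ be the rank of its differential restricted to the even part. For a knot, $\operatorname{rk}K=\dim\widehat{HFK}(K)$.

**Lemma 2.2.** *Let $\Gamma_0$ be obtained from $\Gamma$ by deleting the $i$-th edge. Let $A$ be the differential of the minimal model of $\Gamma$, evaluated at $U_i=1$ and $U_j=0$ for $j\ne i$. Then*
$$\operatorname{rk}\Gamma=\operatorname{rk}\Gamma_0+2\operatorname{rank}A,\qquad
\delta(\Gamma)=\delta(\Gamma_0)+\operatorname{rank}(A|_{\rm even}).$$

*Proof.* After setting $U_i=1$, the constant part of the differential is $A$. The complex splits into the minimal model of $\Gamma_0$ and $\operatorname{rank}A$ summands of the form $\partial x=y$. Exactly $\operatorname{rank}(A|_{\rm even})$ of these have $x$ even. ∎

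**Lemma 2.3.** *A knot $K$ is an L-space knot if and only if $\delta(K)=0$. Its minimal model is then a free resolution of the ideal spanned by the $U_1^iU_2^j$ with $(i,j)\notin\lambda(K)$, for a self-conjugate partition $\lambda(K)$.*

*More generally, suppose $\delta(\Gamma)=0$. Then every knot $K_{ij}$ formed by two edges is an L-space knot. The minimal model of $\Gamma$ is a weight-preserving free resolution of the ideal spanned by the monomials $\prod U_i^{m_i}$ such that $(m_i,m_j)\notin\lambda(K_{ij})$ for all $i<j$.*

*Proof.* The complex of an L-space knot is a staircase whose arrows all go from odd to even generators [OS2, Theorem 1.2], [Ho2, Remark 6.6]. So it has $\delta=0$.

Now suppose $\delta(\Gamma)=0$. Setting every variable except $U_i$ to $1$ gives a complex with homology $HF^-(S^3)=\mathbb F[U_i]$, whose generator is even and has weight zero. Thus $\partial$ is injective on the odd part. Its cokernel $M$ has rank one and projective dimension at most one.

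The associated primes of $M$ are generated by variables, and they have height at most one by the Auslander–Buchsbaum formula. The specialization above excludes $(U_i)$. So $M$ is torsion-free, and the weights identify it with a monomial ideal $I$ contained in no $(U_i)$.

The module $S/I$ has projective dimension at most two, so all its associated primes are of the form $(U_i,U_j)$. Hence $I$ is the intersection of the ideals obtained by setting all but two variables to $1$. These are the ideals of the knots $K_{ij}$, which have $\delta=0$ by Lemma 2.2.

Finally, suppose $k=2$. Then $I$ has finite colength, and its part in each Alexander grading is a copy of $\mathbb F[U_1U_2]$. By the large surgery formula [OS1, Section 4], these parts are the groups $HF^-$ of a large positive surgery. That surgery is therefore an L-space. The symmetry of the knot Floer complex makes $\lambda(K)$ self-conjugate. ∎

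### 2.3. The graph of a flop

Fix a flop $\theta\to\theta'$ of index $n$ which replaces the constituent $K$ by $K'$. Let $L_1,L_2$ be the two circles crossing at the node. They are isotopic to the two constituents that the flop retains.

Choose points $v\in L_2$ and $v'\in L_1$ away from the node. They cut the circles into halves $L_1^\pm$ and $L_2^\pm$. Let $e_{\epsilon\epsilon'}$ be the arc that follows $L_2^\epsilon$ from $v$, turns the corner near the node inside $D$, and follows $L_1^{\epsilon'}$ to $v'$. Arcs following the same half are taken parallel. The four arcs form a $\theta_4$-graph $\Gamma$, which we call the *graph of the flop*.

Delete one edge, and slide $v$ and $v'$ toward the node along the remaining parallel pairs. The opposite edge shrinks to the crossbar of an H-shaped tree in $D$, so the result is $\theta$ or $\theta'$. For a suitable choice of signs, the edges
$$a_1=e_{++},\qquad a_2=e_{--},\qquad b_1=e_{+-},\qquad b_2=e_{-+}$$
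therefore satisfy
$$
\begin{gathered}
\Gamma-a_i=\theta,\qquad \Gamma-b_i=\theta',\qquad b_1\cup b_2=K,\qquad a_1\cup a_2=K',\\
a_i\cup b_i=L_1,\qquad a_i\cup b_j=L_2\quad(i\ne j).
\end{gathered}\tag{2.1}
$$
The inverse flop has the same graph, with the letters $a$ and $b$ exchanged.

We use the same letters for the variables, and define
$$\deg=\operatorname{wt}_{a_1}+\operatorname{wt}_{a_2}-\operatorname{wt}_{b_1}-\operatorname{wt}_{b_2}.$$
Thus $\deg a_i=1$ and $\deg b_i=-1$, and $\partial$ preserves degree.

**Lemma 2.4.** *There is a universal sign $\kappa$ such that every generator of the minimal model of $\Gamma$ has degree $\kappa(n-\frac12)$ or $\kappa(n+\frac12)$. Counted with signs $(-1)^{|x|}$, there are $n+\frac12$ generators of the first kind and $\frac12-n$ of the second.*

*Proof.* Resolve the node into a positive crossing, viewed with $L_1$ on top. Thicken $L_1$ and $L_2$ to solid tori $N_1,N_2$ that meet in a small horizontal disk $D_0$ between the two strands. The exterior of $N_1\cup N_2$ is a cobordism from $\partial N_2-D_0$ to $\partial N_1-D_0$. Decompose it into 1-handles and 2-handles. The middle level, together with $D_0$, is a Heegaard surface for $S^3$.

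As attaching curves take those of the handles, a meridian $\alpha_0$ of $N_2$, and a meridian $\beta_0$ of $N_1$. Choose $\alpha_0$ and $\beta_0$ to cross $D_0$ in perpendicular diameters, meeting at a point $o$. Put a basepoint in each quadrant at $o$. This is a diagram for $\Gamma$, with $a_1$ and $a_2$ in opposite quadrants.

The oriented picture near $o$ is the same for every flop. So the corner relation for a domain $\phi\in\pi_2(x,y)$ reads
$$\deg x-\deg y=(n_{a_1}+n_{a_2}-n_{b_1}-n_{b_2})(\phi)=\kappa\,(\mathbf 1_{o\in y}-\mathbf 1_{o\in x}),$$
with a universal sign $\kappa$. Thus the generators containing $o$ have a common degree $d_0$, and all others have degree $d_0+\kappa$.

The signed count of all generators is $1$. By Cramer's rule, the signed count of those containing $o$ is, up to a universal sign, the $(0,0)$ entry of the inverse of the matrix $(\alpha_i\cdot\beta_j)$. This entry is the class of $L_2$ in $H_1(S^3-L_1)$, so it is the linking number $n+\frac12$. The sign is positive, as the genus one diagram shows: it has a single generator, and its link is the positive Hopf link.

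Finally, $\deg$ is the sum of the functions $\frac12(\operatorname{gr}_{b_i}-\operatorname{gr}_{a_i})$ for $i=1,2$. Each is an Alexander grading for $L_1$. Since $\Delta_{L_1}'(1)=0$, we obtain
$$0=\sum_x(-1)^{|x|}\deg x=d_0+\kappa\left(\tfrac12-n\right).$$
This determines $d_0$. Cancellation preserves the signed count in each degree. ∎

We will see in the proof of Theorem 1 that $\kappa=1$. Until then, multiply all indices by $\kappa$. This does not affect which words are reduced.

Let $V_\pm$ be the span of the minimal generators of degree $n\pm\frac12$. Every monomial in $\partial$ has degree $-1$, $0$ or $1$. In particular, a monomial involving only the $a_i$, or only the $b_i$, is linear. The coefficients of $a_i$ and $b_j$ in $\partial$ are maps
$$A_i:V_+\to V_-,\qquad B_j:V_-\to V_+ .$$
The coefficient of $a_ib_j$ in $\partial^2$ is $A_iB_j+B_jA_i$. The two terms act on different summands, so
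$$A_iB_j=0,\qquad B_jA_i=0.\tag{2.2}$$

We also need to compare different flops at the same edge. Setting $b_1=b_2=0$ and $a_1=a_2=1$ gives a complex with homology $\widehat{HFK}(K)$, graded by parity and by the two $b$-weights. Each edge $a_i$ filters this homology: a class has level at most $m$ if it is represented by generators with $\operatorname{wt}_{a_i}\le m$.

Choose a homogeneous basis adapted to both filtrations. Using levels in place of $a$-weights, each basis vector has a degree. The set $\mathcal D(\Gamma)$ of these degrees depends only on $\Gamma$.

**Lemma 2.5.** *Let $\Gamma$ and $\Gamma'$ be the graphs of two flops at the same edge $e$ of $\theta$, with $v$ placed on the same circle. Then $\mathcal D(\Gamma)=\mathcal D(\Gamma')$.*

*Proof.* The two identifications $\Gamma-a_i=\theta$ send $v$ to different vertices of $\theta$. After exchanging the subscripts if necessary, we may therefore write $\Gamma=\theta\cup f$ and $\Gamma'=\theta\cup f'$, with $e=a_2$ and the same vertex $v$ in both.

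The opposite corners of $a_1$ and $a_2$ are parallel across the node. So, in the complement of $K$, the edge $f$ is obtained from $e$ by sliding its end at $v$ along $b_2$ to $v'$, and its end at $v'$ along $b_1$ to $v$. This description does not involve the choice of flop. Hence $f$ and $f'$ are isotopic in the complement of $K$, and $\Gamma'$ is obtained from $\Gamma$ by crossing changes between $e$ and $f$.

Add a parallel copy $f''$ of $f$. Perform those crossing changes on $f''$, using finger moves of $e$ that miss $f$. We get a $\theta_5$-graph in which
$$K\cup e\cup f=\Gamma,\qquad K\cup e\cup f''=\Gamma',$$
and in which $f$ and $f''$ are parallel once $e$ is deleted.

Its complex gives three filtrations of $\widehat{HFK}(K)$. Those of $f$ and $f''$ coincide, because $K\cup f\cup f''$ has a diagram with the two corresponding basepoints in the same region. The pairs $(e,f)$ and $(e,f'')$ therefore give the same degrees. ∎

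## 3. Proof of the main theorem

There are two steps. We first show that, along a reduced word, nothing cancels in passing from the graph of a flop to the new knot. We then decide when that graph has $\delta=0$. Whenever consecutive flops take place at the same edge, we put $v$ on the same circle for both.

**Proposition 3.1.** *Let $\Gamma$ be the graph of the last flop of a nonempty reduced word $w$. Then $B_1=B_2=0$. Consequently,*
$$\operatorname{rk}\Gamma=\operatorname{rk}\theta(w)=\operatorname{rk}K(w),\qquad
\delta(\Gamma)=\delta(\theta(w))=\delta(K(w)).$$

*Proof.* If $B_1=B_2=0$, the minimal model stays minimal when either or both of the $b_i$ are set to $1$. This gives the displayed equalities.

We prove the vanishing by induction. Write $w=w'(\ell,n)$ and $\theta=\theta(w')$.

*Case 1: $w'$ is empty, or its last flop is at another edge.* One of $L_1,L_2$ then has the same rank as $\theta$. Indeed, a planar θ-curve has rank one, and otherwise $K(w')$ is one of these two knots. Say it is $L_1$; for $L_2$, exchange $b_1$ and $b_2$ below.

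Set $a_1=b_1=0$ and $a_2=1$, obtaining a complex over $\mathbb F[b_2]$. By (2.1), its homology has dimension $\operatorname{rk}\theta$ at $b_2=0$, and dimension $\operatorname{rk}L_1$ at $b_2=1$. These are equal, so the generic rank of its differential is $r=\operatorname{rank}A_2$.

Choose $y_1,\dots,y_r\in V_+$ with independent images under $A_2$. Suppose that $B_2x\ne0$ for some $x\in V_-$. The element $\partial x$ is divisible by $b_2$, so we may consider
$$\partial y_1,\ \dots,\ \partial y_r,\ b_2^{-1}\partial x .$$
Modulo $b_2$, the first $r$ are independent vectors of $V_-$, while the last has the nonzero component $B_2x$ in $V_+$. The generic rank is then at least $r+1$, a contradiction. So $B_2=0$, and exchanging all subscripts gives $B_1=0$.

*Case 2: the last letter of $w'$ is $(\ell,n')$.* Let $\Gamma'$ be the graph of the inverse of that flop. This is a flop of index $-n'$ at the edge $e_\ell$ of $\theta$. By induction, the maps $A_i$ of $\Gamma'$ vanish. So its differential is zero modulo $(b_1,b_2)$, and Lemma 2.5 gives
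$$\mathcal D(\Gamma)=\mathcal D(\Gamma')\subset\{-n'-\tfrac12,\,-n'+\tfrac12\}.$$

Suppose that $B_jx\ne0$ in $\Gamma$, for some homogeneous $x\in V_-$. By (2.2), the vector $x$ lies outside $\operatorname{im}A_1+\operatorname{im}A_2$, and $B_jx$ is killed by both $A_i$. Modulo $(b_1,b_2)$ the differential is $a_1A_1+a_2A_2$, so each of $x$ and $B_jx$ spans a direct summand of that complex.

Both $n-\frac12$ and $n+\frac12$ therefore belong to $\mathcal D(\Gamma)$. This forces $n=-n'$, which is impossible because $w$ is reduced. ∎

**Proposition 3.2.** *Let $\Gamma$ be the graph of a flop of index $n$ on a θ-curve with $\delta(\theta)=0$. Put $\lambda=\lambda(L_1)$, $\mu=\lambda(L_2)$ and $\nu=\lambda(K)$. Then $\delta(\Gamma)=0$ if and only if $\nu=Y_{-n}(\lambda,\mu)$. In that case $\lambda(K')=Y_n(\lambda,\mu)$.*

*Proof.* Let $R=\mathbb F[a_1,a_2]$. Write $\mathcal L(m)=\mathcal O(-m)$ for the line bundle on $\mathbb P^1=\operatorname{Proj}R$ given by a free module with generator in degree $m$. Modulo torsion, a coherent sheaf on $\mathbb P^1$ is a sum of such bundles. We call the numbers $m$ that occur its *degrees*.

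The minimal model of $\Gamma$ modulo $(b_1,b_2)$ consists of two bundle maps, both given by $a_1A_1+a_2A_2$:
$$
\begin{aligned}
\Phi&:V_+^{\rm odd}\otimes\mathcal L(n+\tfrac12)\longrightarrow V_-^{\rm even}\otimes\mathcal L(n-\tfrac12),\\
\Psi&:V_+^{\rm even}\otimes\mathcal L(n+\tfrac12)\longrightarrow V_-^{\rm odd}\otimes\mathcal L(n-\tfrac12).
\end{aligned}
$$
Its homology sheaves are
$$\mathcal H^{\rm even}=\operatorname{coker}\Phi\oplus\ker\Psi,\qquad
\mathcal H^{\rm odd}=\ker\Phi\oplus\operatorname{coker}\Psi .$$
By Lemma 2.2, applied to each of $a_1$ and $a_2$, we have $\delta(\Gamma)=0$ if and only if $\Psi=0$.

*Step 1: computing the homology.* Put
$$g_{ij}=a_1^{\max(\lambda_i,\mu_j)}\,a_2^{\max(\lambda_j,\mu_i)}.$$
Let $J_{ij}=0$ if $(i,j)\in\nu$ or an index is negative, and let $J_{ij}=Rg_{ij}$ otherwise. Consider the ideal
$$J=\bigoplus_{i,j} J_{ij}\,b_1^ib_2^j .$$
By (2.1) and Lemma 2.3, setting either $a_1$ or $a_2$ to $1$ makes $C(\Gamma)$ homotopy equivalent to a free resolution of the corresponding specialization of $J$. On each standard chart of $\mathbb P^1$, we can therefore compute $\mathcal H^{\rm even}$ and $\mathcal H^{\rm odd}$ as $\operatorname{Tor}_0^S(J,R)$ and $\operatorname{Tor}_1^S(J,R)$.

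The part of $\operatorname{Tor}_0$ of $b$-weight $(i,j)$ is
$$J_{ij}/(J_{i-1,j}+J_{i,j-1}).$$
It is torsion unless the cell $(i,j)$ can be added to $\nu$. In that case it is free on $g_{ij}b_1^ib_2^j$, which has degree $h(i,j)+1$.

We have $\operatorname{Tor}_1^S(J,R)=\operatorname{Tor}_2^S(S/J,R)$. By the Koszul complex, its part of $b$-weight $(i+1,j+1)$ is
$$(J_{i+1,j}\cap J_{i,j+1})/J_{ij}.$$
Since $\operatorname{lcm}(g_{i+1,j},g_{i,j+1})=g_{ij}$, this vanishes unless $(i,j)$ can be removed from $\nu$. In that case it is free on $g_{ij}b_1^{i+1}b_2^{j+1}$, which has degree $h(i,j)-1$.

In each parity and $b$-weight the rank is at most one. The $a$-weights embed the torsion-free quotient in $\mathbb F[a_1^{\pm1},a_2^{\pm1}]$, so its restrictions to the two charts determine it. We conclude that:

- the degrees of $\mathcal H^{\rm even}$ are the values of $h+1$ at the addable cells of $\nu$;
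- $\mathcal H^{\rm odd}$ is locally free, and its degrees are the values of $h-1$ at the removable cells of $\nu$.

*Step 2: the criterion.* We claim that $\Psi=0$ if and only if
$$
\text{all degrees of }\mathcal H^{\rm even}\text{ are }\le n+\tfrac12,
\quad\text{and all degrees of }\mathcal H^{\rm odd}\text{ are }\ge n-\tfrac12.\tag{3.1}
$$
The degrees of $\operatorname{coker}\Phi$ are always at most $n-\frac12$, and those of $\ker\Phi$ are at least $n+\frac12$. So $\Psi=0$ implies (3.1).

Conversely, assume (3.1). The degrees of $\ker\Psi$ are at least $n+\frac12$, hence equal to $n+\frac12$. Thus $\ker\Psi$ is a direct summand of the source, and $\operatorname{im}\Psi$ is a sum of copies of $\mathcal L(n+\frac12)$.

Similarly, $\operatorname{coker}\Psi$ is locally free by Step 1, and all its degrees equal $n-\frac12$. So $\operatorname{im}\Psi$ is also a sum of copies of $\mathcal L(n-\frac12)$. It must be zero, which proves the claim.

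By Step 1, condition (3.1) says that $h<n$ at the addable cells of $\nu$ and $h>n$ at its removable cells. Since $h$ is decreasing, this is equivalent to
$$\nu=\{h>n\}=Y_{-n}(\lambda,\mu).$$

Finally, if $\delta(\Gamma)=0$, then $\delta(\theta')=0$ by Lemma 2.2. Applying the criterion to the inverse flop gives $\lambda(K')=Y_n(\lambda,\mu)$. ∎

*Proof of Theorem 1.* We show by induction that a reduced word $w$ is admissible exactly when $\delta(\theta(w))=0$, and that its triple then consists of the partitions of the three constituents. This holds for the empty word.

For $w=w'(\ell,n)$, Proposition 3.1 and Lemma 2.2 give
$$\delta(K(w))=\delta(\theta(w))=\delta(\Gamma)\ge\delta(\theta(w')).\tag{3.2}$$
If $w'$ is not admissible, all these numbers are positive. If $w'$ is admissible, Proposition 3.2 shows that they vanish exactly when the last move is allowed, and it identifies the new partition. This completes the induction.

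Lemma 2.3 now gives the criterion and the staircase. The formula for $\Delta$ is the Euler characteristic of the complex modulo $U_2$, whose homology has basis $U_1^iU_2^{\lambda_i}$ for $i\ge0$.

It remains to determine $\kappa$. With the original indexing, the flop of index $\frac32$ on the planar θ-curve produces the right-handed trefoil, which is an L-space knot. So $Y_{-3\kappa/2}(\emptyset,\emptyset)$ is empty. Since $Y_{3/2}(\emptyset,\emptyset)=(1)$, we have $\kappa=1$. ∎

**Corollary 3.3.** *Let $w'$ be a nonempty initial segment of a reduced word $w$. Then*
$$\dim\widehat{HFK}(K(w'))\le\dim\widehat{HFK}(K(w)).$$
*If $K(w)$ is an L-space knot, so is $K(w')$.*

*Proof.* Use (3.2) and the same chain of relations for $\operatorname{rk}$. ∎

A flop of index $\pm\frac12$ takes a planar θ-curve to a planar θ-curve, so initial letters with these indices may be discarded.

**Corollary 3.4.** *Let $w$ be reduced and admissible, with $n_1\ne\pm\frac12$. Then every index is at least $\frac32$, consecutive flops take place at different edges, and the genus increases strictly at each step. The tunnel number one L-space knots of genus at most $g$ are therefore produced by a finite search.*

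*Proof.* The first index must be at least $\frac32$, and the first partition is nonempty. Suppose that the newest partition $\lambda$ was created with index $n\ge\frac32$ and strictly contains the other two.

By Lemma 2.4, the graph of that flop has an even generator of degree $n-\frac12$ and an odd generator of degree $n+\frac12$. The inverse flop has $A_1=A_2=0$. Applying Step 1 of Proposition 3.2 to it, we find an addable cell of $\lambda$ with $h=-n-\frac12$ and a removable cell with $h=-n+\frac12$. So the inverse is the only move allowed at this entry.

A move of index $m$ at another entry requires $Y_{-m}(\lambda,\mu)\subsetneq\lambda$. Here $h\ge1$ on $\lambda$, so $m\ge\frac32$. Also $h\ge-1$ at the addable cells of $\lambda$, so $Y_m(\lambda,\mu)$ contains all of them. Its first row, whose length is the genus, is longer than $\lambda_0$ and has length at least $m-\frac12$. This completes the induction, and bounds both the length of $w$ and its indices in terms of the genus. ∎

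We turn to twisted torus knots. Their words are *alternating*, that is, of the form $(1,n_1)(2,n_2)(1,n_3)\cdots$. Write $n_j=m_j+\frac12$, and define
$$\lambda^0=\lambda^1=\emptyset,\qquad \lambda^{j+1}=Y_{n_j}(\lambda^j,\emptyset).$$
Such a word is admissible exactly when $\lambda^{j-1}=Y_{-n_j}(\lambda^j,\emptyset)$ for every $j$. The sequences in the next lemma are those of triangular partitions; knots associated with them are studied in [CGHM].

**Lemma 3.5.** *Let $\xi>1$ and $c<1$, with $1,\xi,c$ linearly independent over $\mathbb Q$. If $m_j=\lfloor j\xi+c\rfloor\ge1$ for all $j$, then the alternating word is admissible.*

*Proof.* List $\Omega=\{x+y\xi:x,y\in\mathbb Z_{\ge0}\}$ as $\omega_0<\omega_1<\cdots$. Put
$$\Lambda(\tau)=\{(i,i'):\omega_i+\omega_{i'}<\tau\},\qquad \tau_j=(j-1)\xi+c-1 .$$
We show that $\lambda^j=\Lambda(\tau_j)$. This holds for $j=0,1$, since $c<1$.

Fix $j\ge1$ and put $\tau=\tau_j$. Color the points of $\Omega$ black and those of $\tau-\Omega$ white, and number all the colored points consecutively along the line. Counting each color separately shows that, for the pair $(\Lambda(\tau),\emptyset)$,
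$$h(i,i')=(\text{position of }\tau-\omega_{i'})-(\text{position of }\omega_i).\tag{3.3}$$

An interval $(t,t+\xi]$ contains
$$\max(0,\lfloor t+\xi\rfloor+1)\ \text{ black points and }\ \max(0,\lceil\tau-t\rceil)\ \text{ white points.}\tag{3.4}$$
Since $m_j=\lfloor\tau+\xi\rfloor+1$, the total is always at least $m_j$, and it is at most $m_j+1$ when both colors occur.

So a black point and a white point are less than $\xi$ apart exactly when their positions differ by at most $m_j$. By (3.3),
$$Y_{\pm n_j}(\Lambda(\tau),\emptyset)=\Lambda(\tau\pm\xi).$$
Thus the $j$-th move is allowed, and it produces $\Lambda(\tau_{j+1})$. ∎

*Proof of Theorem 2.* The case $p=2$ is that of torus knots, so assume $p\ge3$.

*Step 1: the word.* Write $q=kp+\epsilon$ with $\epsilon=\pm1$. Put $t_1=k$ and $t_i=t_{i-1}+r_{p-i+1}$ for $2\le i\le p-1$. Let $\Pi_j$ be the pure $j$-braid in which strand $i$ encircles strands $i+1,\dots,j$ exactly $t_i$ times. Let $K_j$ be the closure of $(\sigma_1\cdots\sigma_{j-1})^\epsilon\,\Pi_j$. The knot in the theorem is $K_p$.

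For $j\ge2$, form $\theta_j$ by adding to $K_j$ the short arc joining the two strands of the crossing $\sigma_{j-1}^\epsilon$. Its constituents are $K_j$, $K_{j-1}$, and the unknot formed by strand $j$. Let $\theta_1$ be planar.

In $\theta_{j+1}$, replace the crossing $\sigma_j^\epsilon$ and its arc by a cap and a cup joined by an arc. The slopes are Farey neighbors, so this is a flop. Strands $j$ and $j+1$ run through $\Pi_{j+1}$ in a common tube. Pull the cup along this tube and around the closure, so that the joining arc becomes strand $j$. The remaining piece of strand $j+1$ becomes the short arc at $\sigma_{j-1}^\epsilon$, or a trivial arc if $j=1$. The result is $\theta_j$.

The flop $\theta_j\to\theta_{j+1}$ retains $K_j$ and the unknot. Its two resolved links have $\sigma_j^0$ and $\sigma_j^{2\epsilon}$ in place of the crossing, so its index is
$$n_j=t_1+\dots+t_j+\epsilon/2 .$$
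Hence $K_p$ is given by the alternating word with indices $n_1,\dots,n_{p-1}$, which is reduced. The hypothesis $q>p$ says that $m_1\ge1$.

*Step 2: sufficiency.* Put $d=t_2$ and $\rho=d-m_1\ge0$. For each pattern in the following table, we have $m_i=\lfloor i\xi+c\rfloor$ for $1\le i\le l$. Here $\eta>0$ is small, and we perturb $\xi$ and $c$ very slightly to make them generic.

| | $(t_2,\dots,t_l)$ | $\xi$ | $c$ |
|---|---|---|---|
| (i) | $(d,\dots,d)$ | $d+\eta$ | $\frac12-\rho$ |
| (ii) | $(d,\dots,d,d+1)$ | $d+\eta$ | $1-\rho-(l-\frac12)\eta$ |
| (iii) | $(d,d+1,\dots,d+1)$ | $d+1-\eta$ | $-1-\rho+\frac32\eta$ |

For $l=p-1$, these are exactly the cases listed in the theorem. They are L-space knots by Lemma 3.5 and Theorem 1.

*Step 3: necessity.* In any other case, let $j\ge3$ be least such that $(t_2,\dots,t_j)$ is not in the table. Take $\xi$ and $c$ for $l=j-1$, and put $m=\lfloor j\xi+c\rfloor$. The proof of Lemma 3.5 gives
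$$\lambda^j=\Lambda(\tau_j),\qquad \lambda^{j-1}=\{h>m+\tfrac12\}.$$
It suffices to find a cell with $m<h\le m_j$, for then the $j$-th move is not allowed. We use the coloring for $\tau_j$. Writing $\langle\cdot\rangle$ for the fractional part, the point $u+\langle i\xi+c\rangle$ is white whenever $1\le i\le j-1$ and $u\le m_i-1$ is an integer.

Suppose first that $t_j\ge d+2$. The interval $(\xi,d+1)$ contains the white point $d+\langle2\xi+c\rangle$ and no black point. So the successor of $\xi$ is white. By (3.4), its position exceeds that of the black point $0$ by $m_{j-1}+d+2$. This number lies in $(m,m_j]$, and (3.3) gives the required cell.

Otherwise $(t_2,\dots,t_j)=(d,\dots,d,d+1,d+1)$ with $j\ge5$. We are then using row (ii), and
$$m=jd-\rho+1=m_j-1.$$
By (3.4), the interval $(\xi,2\xi]$ contains $2d+1+m_{j-2}=m$ colored points. The interval $(2\xi,2d+1)$ contains the white point $2d+\langle3\xi+c\rangle$ and no black point. So the black point $\xi$ and the successor of $2\xi$ give a cell with $h=m+1=m_j$. ∎

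**Remark 3.6.** When $q=p-1$ and $p\ge3$, Step 1 gives $n_1=\frac12$. Discarding this letter shows that
$$K(p,p-1;r_2,\dots,r_{p-1})=K\bigl(p-1,\,(1+r_{p-1})(p-1)+1;\,r_2,\dots,r_{p-2}\bigr),$$
and Theorem 2 applies to the right-hand side. The resulting list differs from the one for $q>p$. For instance, in the notation of [V], the knot $K(4,3;2,r)=K(3,4;2,r)$ is an L-space knot for every $r>0$. The main theorem of [V] should therefore be read with $q>p$.

## 4. Directions for future research

Proposition 3.2 does not require the exterior of the θ-curve to be a handlebody. It produces L-space knots from any θ-curve with $\delta=0$ that has an allowed move.

For example, add a trivial arc to an L-space knot of genus $g$, and flop at the knotted edge. The new knot is the $(2,2n)$ cable, and the move is allowed exactly when $n>2g-1$. This agrees with the cabling criterion of [He, Ho1].

**Question.** Which θ-curves have $\delta=0$? In particular, which L-space knots of higher tunnel number can be reached by flops from a knot with a trivial arc?

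When $\delta>0$, Corollary 3.3 bounds the rank of $\widehat{HFK}(K(w))$ from below but does not compute it.

**Question.** Is there a recursion on reduced words that gives the full knot Floer complex of every tunnel number one knot?
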